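\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{A short proof of stability for the union-closed size problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A union-closed family is one that contains the union of any two of its members. Balla, Bollob\'as and Eccles found the least possible total size of a union-closed family with a given number of sets. Eccles then proved a stability version of their theorem, and deduced a restriction on counterexamples to the union-closed conjecture. We give a short proof of the stability theorem, with twice the original constant. It uses no compressions, and the only result it quotes is Harris's Lemma. The restriction on counterexamples follows in a few lines, also with a better constant. Finally, we disprove a strengthening of the stability theorem conjectured by Eccles.
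\end{abstract}

\section{Introduction}
Write $\cP(n)$ for the family of all subsets of $[n]=\{1,\dots,n\}$. A family $\cA\subseteq\cP(n)$ is \emph{union-closed} if $A\cup A'\in\cA$ for all $A,A'\in\cA$. The \emph{degree} of an element in a family is the number of members containing it. Frankl's \emph{union-closed conjecture} asserts that a union-closed family $\cA$ with a non-empty member has an element of degree at least $|\cA|/2$.

The sum of the degrees is the \emph{total size} $\|\cA\|=\sum_{A\in\cA}|A|$. The \emph{union-closed size problem} is to find $f(k)$, the least total size of a union-closed family of $k$ sets. Reimer \cite{Rei} showed that $f(k)\ge\frac k2\log_2k$, and Balla, Bollob\'as and Eccles \cite{BBE} obtained the exact answer. In their formula, $\cI(m)$ consists of the first $m$ sets in the colex order, which we recall in Section \ref{sec_defs}.

\begin{theorem}[\cite{BBE}]\label{thm_BBE}
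If $0\le m<2^{n-1}$, then
\[
f(2^n-m)=\|\cP(n)\|-\|\cI(m)\|-m.
\]
\end{theorem}

It follows that the conjecture is true when $|\cA|\ge\frac23 2^n$. To get past this point, Eccles \cite{Ecc} proved a stability theorem: if a large union-closed family has nearly minimal total size, then almost all the sets missing from it share an element, and indeed a `root'. Our purpose is to give a short proof of that theorem, which appears below in a stronger form as Theorem \ref{thm_stability}. From it we recover the two consequences drawn in \cite{Ecc}.

\begin{theorem}\label{thm_main}
Let $\cA\subseteq\cP(n)$ be a counterexample to the union-closed conjecture, and let $m=2^n-|\cA|$. Then
\[
\|\cI(m)\|>m\left(\frac n2-1+\frac3{64}\right).
\]
\end{theorem}

\begin{corollary}\label{cor_main}
No counterexample $\cA\subseteq\cP(n)$ to the union-closed conjecture has $|\cA|\ge(\frac23-\frac1{96})2^n$.
\end{corollary}

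The constants $3/64=0.0468\ldots$ and $1/96=0.0104\ldots$ replace the values $0.04218\ldots$ and $0.009646\ldots$ of \cite{Ecc}. Karpas \cite{Kar} has since proved the conjecture for $|\cA|\ge2^{n-1}$ by a short Fourier-analytic argument, and for slightly smaller families by a longer one. His result is stronger than Corollary \ref{cor_main}, and together with a lower bound on $\|\cI(m)\|$ it also gives Theorem \ref{thm_main}. We do not improve on his range. His argument does not give the stability theorem, however, and we know of no earlier proof of that theorem other than the original.

We keep one central idea from \cite{Ecc}, which is to divide the roots into two classes and apply Harris's Lemma to two down-sets. There the down-sets are produced by compression, and most of the work goes into comparing the effect of compression on three different families. We simply take the down-closures of the two classes of sets. Everything we need to know about them can be read off from a partition of $\cP(n)$ into `fibres', one for each member of $\cA$. The fibres have been studied by Rodaro \cite{Rod} and Nagel \cite{Nag}, and they contain the disjoint cubes used by Reimer \cite{Rei}.

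Section \ref{sec_defs} contains the definitions, and Section \ref{sec_state} the statement of the stability theorem. We prove it and Theorem \ref{thm_main} in Section \ref{sec_proofs}, and Corollary \ref{cor_main} in Section \ref{sec_colex}. Section \ref{sec_further} gives a counterexample to a conjecture from \cite{Ecc}. Theorem \ref{thm_BBE} is not used in any proof. References to numbered statements of \cite{Ecc} follow the arXiv version.

\section{Definitions}\label{sec_defs}
We abbreviate $X\cup\{i\}$ to $X+i$, and write $[A,X]$ for the cube $\{Y:A\subseteq Y\subseteq X\}$. Given $\cB\subseteq\cP(n)$, an element $i$ of a set $B\in\cB$ is a \emph{root} of $B$ if $[\{i\},B]\subseteq\cB$. The family is \emph{simply rooted} if each of its non-empty members has a root. This notion and the next observation come from \cite{BBE}.

\begin{observation}\label{obs_rooted}
A family $\cB\subseteq\cP(n)$ is simply rooted exactly when $\cA=\cP(n)\setminus\cB$ is union-closed.
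\end{observation}
\begin{proof}
The roots of $B\in\cB$ are those elements of $B$ that lie in no member of $\cA$ contained in $B$. So a non-empty $B\in\cB$ fails to have a root exactly when it is a union of members of $\cA$.
\end{proof}

Let $\cA\subseteq\cP(n)$ be union-closed. The \emph{fibre} and the \emph{height} of $A\in\cA$ are
\[
F(A)=\{X\in\cP(n):[A,X]\cap\cA=\{A\}\},\qquad
h(A)=\max_{X\in F(A)}|X\setminus A|.
\]
We put $h(\cA)=\sum_{A\in\cA}h(A)$. Note that $A$ is the only member of $\cA$ in $F(A)$. If $X\in F(A)$ then $[A,X]\subseteq F(A)$, so
\begin{equation}\label{eq_fibre}
|F(A)|\ge2^{h(A)}.
\end{equation}

\begin{observation}\label{obs_fibres}
The fibres are pairwise disjoint. If $\emptyset\in\cA$, they partition $\cP(n)$.
\end{observation}
\begin{proof}
If $X\in F(A)\cap F(A')$, then $A\cup A'$ is a member of $\cA$ in both $[A,X]$ and $[A',X]$, so $A=A\cup A'=A'$. If $\emptyset\in\cA$, then every $X$ lies in the fibre of a maximal member of $\cA$ contained in $X$.
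\end{proof}

The \emph{colex order} lists the finite sets $X$ of positive integers by increasing value of $\sum_{i\in X}2^{i-1}$. We write $E(m)=\|\cI(m)\|$; this is the number of ones in the binary expansions of $0,1,\dots,m-1$. Counting even and odd numbers separately gives
\begin{equation}\label{eq_halve}
E(m)=E(\lceil m/2\rceil)+E(\lfloor m/2\rfloor)+\lfloor m/2\rfloor.
\end{equation}
The following inequality is classical (see Hart \cite{Hart}). We include the standard proof.

\begin{lemma}\label{lem_colex}
For integers $0\le a\le b$ we have $E(a)+E(b)+a\le E(a+b)$.
\end{lemma}
\begin{proof}
Use induction on $a+b$. The case $a=0$ is trivial, and the case $a=b$ is \eqref{eq_halve}. Otherwise $\lceil a/2\rceil\le\lfloor b/2\rfloor$ and $\lfloor a/2\rfloor\le\lceil b/2\rceil$. The sums $c$ and $c'$ of these two pairs are positive, add up to $a+b$, and differ by at most one. Expanding $E(a)$ and $E(b)$ by \eqref{eq_halve} and applying the induction hypothesis to each pair, we get
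\[
E(a)+E(b)+a\le E(c)+E(c')+\lfloor a/2\rfloor+\lfloor b/2\rfloor\le E(a+b).\qedhere
\]
\end{proof}

A \emph{down-set} is a family closed under taking subsets; $\cI(m)$ is an example. The one result we use without proof is Harris's Lemma \cite{Har}.

\begin{lemma}[Harris]\label{lem_Harris}
Any two down-sets $\cS,\cT\subseteq\cP(n)$ satisfy $2^n|\cS\cap\cT|\ge|\cS||\cT|$.
\end{lemma}

\section{Stability for simply rooted families}\label{sec_state}
By Observation \ref{obs_rooted}, making a union-closed family small in total size is the same as making a simply rooted family large in total size. For a simply rooted family $\cB$, let $\cB_{\{i\}}$ be the family of members of $\cB$ that have $i$ as a root.

\begin{theorem}\label{thm_stability}
Let $\cB\subseteq\cP(n)$ be a simply rooted family of $m$ sets, and let $q\ge0$ satisfy $|\cB_{\{i\}}|\le q$ for every $i\in[n]$. Then
\[
\|\cB\|\le\|\cI(m)\|+m-\frac{m^2-q^2}{4\cdot2^n}.
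\]
\end{theorem}

Taking $q=pm$ gives Theorems 3.1 and 6.10 of \cite{Ecc}, which have $12$ and $8$ respectively in place of $4$. To see why this is a stability result, let $m<2^{n-1}$ and $\cA=\cP(n)\setminus\cB$. In view of Theorem \ref{thm_BBE}, the inequality says that
\[
\|\cA\|\ge f(|\cA|)+\frac{m^2-q^2}{4\cdot2^n}.
\]
Thus if $\|\cA\|-f(|\cA|)$ is small compared with $m^2/2^n$, one element is a root of nearly every set in $\cB$.

\section{Proofs of the theorems}\label{sec_proofs}
Throughout this section $\cA\subseteq\cP(n)$ is union-closed, $\cB=\cP(n)\setminus\cA$ and $m=|\cB|$. We first show that $\|\cB\|\le E(m)+h(\cA)$. It then remains to show that $h(\cA)$ is well below $m$. Each fibre with at least three sets contributes to the difference, and Harris's Lemma will show that such fibres cover many sets.

\subsection{Bounding the total size by the heights}
The first lemma could be extracted from the compression arguments of \cite{Rei,BBE}. We prove it directly, by an induction of the kind used for Lemma 4.5 of \cite{Ecc}.

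\begin{lemma}\label{lem_height}
We have $\|\cB\|\le E(m)+h(\cA)$.
\end{lemma}
\begin{proof}
We use induction on $n$; when $n=0$ the left-hand side is zero. For $n\ge1$, consider the union-closed families
\[
\cA_0=\{X\in\cP(n-1):X\in\cA\},\qquad
\cA_1=\{X\in\cP(n-1):X+n\in\cA\}.
\]
Let their complements in $\cP(n-1)$ be $\cB_0$ and $\cB_1$, of sizes $m_0$ and $m_1$. Then $\|\cB\|=\|\cB_0\|+\|\cB_1\|+m_1$, so the induction hypothesis and Lemma \ref{lem_colex} give
\[
\|\cB\|\le E(m)+h(\cA_0)+h(\cA_1)+\max(0,m_1-m_0).
\]

Now compare heights. The height of $A$ in $\cA_1$ equals that of $A+n$ in $\cA$, and the height of $A$ in $\cA_0$ is at most its height in $\cA$. The fibres of $\cA_0$ are disjoint, so at least $|\cA_0|-|\cA_1|=m_1-m_0$ of them contain no member of $\cA_1$. If $X$ lies in such a fibre, say that of $A$, then $[A,X+n]\cap\cA=\{A\}$. Hence the height of this $A$ is strictly greater in $\cA$ than in $\cA_0$. Therefore
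\[
h(\cA)\ge h(\cA_0)+h(\cA_1)+\max(0,m_1-m_0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_stability}}
We may assume that $\emptyset\in\cA$. Indeed, deleting $\emptyset$ from $\cB$ changes neither $\|\cB\|$ nor any root, and for fixed $q$ the claimed bound increases with $m$ in the range $0\le m\le2^n$.

Put $s=m-h(\cA)$. By Lemma \ref{lem_height}, it suffices to prove that
\begin{equation}\label{eq_goal}
m^2-q^2\le4s\cdot2^n.
\end{equation}
As the fibres partition $\cP(n)$, we have
\begin{equation}\label{eq_s}
s=\sum_{A\in\cA}\bigl(|F(A)|-1-h(A)\bigr),
\end{equation}
and every term is non-negative by \eqref{eq_fibre}. For $i\in[n]$, let
\[
\cD_i=\{X\in\cP(n):X+i\in\cB_{\{i\}}\}.
\]
This is a down-set of size $2|\cB_{\{i\}}|\le2q$. Every member of $\cB$ has a root, so the down-set $\cD=\cD_1\cup\dots\cup\cD_n$ contains $\cB$.

\begin{lemma}\label{lem_count}
We have $|\cD|\ge2m-2s$, and at most $4s$ sets belong to more than one of the $\cD_i$.
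\end{lemma}
\begin{proof}
If $h(A)\ge1$, then $F(A)$ consists of some members of $\cB$ together with their common subset $A$. So $F(A)\subseteq\cD$, and $|F(A)|\ge2^{h(A)}\ge2h(A)$. Summing over these fibres gives $|\cD|\ge2h(\cA)=2m-2s$.

Next let $X\in\cD_i\cap\cD_j$ with $i\ne j$, and let $F(A)$ be the fibre containing $X$. Since $A\subseteq X$, we have $A\in\cD_i\cap\cD_j$, so $A+i$ and $A+j$ are in $\cB$. Hence $A$, $A+i$ and $A+j$ are three distinct sets in $F(A)$. Any fibre with at least three sets satisfies $1+h(A)\le\frac34|F(A)|$: this is clear when $h(A)\le1$, and follows from \eqref{eq_fibre} when $h(A)\ge2$. Such a fibre therefore contributes at least $|F(A)|/4$ to \eqref{eq_s}, so together these fibres contain at most $4s$ sets.
\end{proof}

Choose the least $k\ge0$ for which $\cS=\cD_1\cup\dots\cup\cD_k$ has at least $m-q$ members, and let $\cT=\cD_{k+1}\cup\dots\cup\cD_n$. Write $x=|\cS|$ and $z=|\cS\cap\cT|$. Each $\cD_i$ has at most $2q$ members, so $|x-m|\le q$. Harris's Lemma gives $2^nz\ge x(|\cD|-x+z)$. Rearranging this and using both parts of Lemma \ref{lem_count},
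\[
x(2m-2s-x)\le x(|\cD|-x)\le z(2^n-x)\le4s(2^n-x).
\]
Consequently
\[
m^2-q^2\le m^2-(x-m)^2=x(2m-x)\le4s\cdot2^n-2sx\le4s\cdot2^n,
\]
which is \eqref{eq_goal}.\qed

\subsection{Proof of Theorem \ref{thm_main}}
Let $\cA$ be a counterexample, so that every element of $[n]$ has degree greater than $m/2$ in $\cB$. Let the largest of these degrees be $pm$, where $1/2<p\le1$, and put $\mu=m/2^n$. A set contains its roots, so Theorem \ref{thm_stability} applies with $q=pm$, and
\[
\frac{(n-1)m}2+pm\le\|\cB\|\le E(m)+m-\frac{\mu m(1-p^2)}4.
\]
The function $p-\frac12+\mu(1-p^2)/4$ is strictly increasing for $p\in[\frac12,1]$. Hence
\[
\frac{E(m)}m\ge\frac n2-1+\Bigl(p-\frac12\Bigr)+\frac{\mu(1-p^2)}4>\frac n2-1+\frac{3\mu}{16}.
\]
If $\mu\le1/4$, then $\cI(m)$ is a down-set in $\cP(n-2)$. Each element lies in at most half the members of a down-set, so $E(m)/m\le n/2-1$, a contradiction. Thus $\mu>1/4$, and the theorem follows.\qed

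\section{An upper bound on $\|\cI(m)\|$}\label{sec_colex}
One numerical estimate turns Theorem \ref{thm_main} into Corollary \ref{cor_main}.

\begin{lemma}\label{lem_upper}
If $0\le m\le\frac{11}{32}2^n$, then $E(m)\le m(\frac n2-1+\frac1{22})$.
\end{lemma}
\begin{proof}
For $n=5$ the claim is that $E(m)\le17m/11$ for $m\le11$. This holds because $E(1),\dots,E(11)$ are
\[
0,\ 1,\ 2,\ 4,\ 5,\ 7,\ 9,\ 12,\ 13,\ 15,\ 17.
\]
For $n>5$, apply \eqref{eq_halve} and induction, noting that $\lceil m/2\rceil\le11\cdot2^{n-6}$. For $n<5$, the claim follows from the one for $n+1$, since $E(2m)=2E(m)+m$.
\end{proof}

As $3/64>1/22$, Theorem \ref{thm_main} and Lemma \ref{lem_upper} show that a counterexample $\cA\subseteq\cP(n)$ omits more than $\frac{11}{32}2^n$ sets. So $|\cA|<\frac{21}{32}2^n=(\frac23-\frac1{96})2^n$, which proves Corollary \ref{cor_main}.\qed

\section{Further work}\label{sec_further}
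It would be good to have a form of Theorem \ref{thm_stability} that does not involve $n$. Conjecture 1 of \cite{Ecc} proposes that every simply rooted family $\cB$ of $m$ sets satisfies
\[
\|\cB\|\le\|\cI(m)\|+\max_i|\cB_{\{i\}}|.
\]
This is false. Writing $124$ for $\{1,2,4\}$ and so on, take
\[
\cB=[1,124]\cup[2,123]=\{1,\,2,\,12,\,14,\,23,\,123,\,124\}.
\]
The family is simply rooted, with $\cB_{\{1\}}=[1,124]$ and $\cB_{\{2\}}=[2,123]$, and no other element is a root. The conjectured bound is $\|\cI(7)\|+4=13$, but $\|\cB\|=14$.

Two weaker conjectures are unaffected by this example, and our argument settles neither. The first, from \cite{BBE}, has the maximum degree of $\cB$ in place of $\max_i|\cB_{\{i\}}|$; the family above meets that bound with equality. The second, from \cite{Ecc}, asks for absolute constants $\epsilon,\delta>0$ such that $\max_i|\cB_{\{i\}}|\le\epsilon m$ forces $\|\cB\|\le\|\cI(m)\|+(1-\delta)m$.

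\end{document}
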